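# Arithmetic supports and quantum integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the multiplicity of the $p$-support of the module $\mathcal D/\mathcal D(P+\lambda)$ attached to a differential operator $P$. As a consequence, Kontsevich's conjectural arithmetic criterion for quantum integrability is false in both directions, in every dimension $n\geqslant 2$.

## Contents

Introduction

1. Differential operators in characteristic $p$
   - 1.1. Symbols.
   - 1.2. The $p$-cycle.
2. The multiplicity of the $p$-cycle
   - 2.1. The degree over the center.
   - 2.2. Two bounds.
   - 2.3. Integrable operators.
   - 2.4. Superintegrable operators.
3. A vector field without integrals
   - 3.1. Definition and $p$-cycle.
   - 3.2. The centralizer.
4. Fractions
   - 4.1. Two lemmas on centralizers.
   - 4.2. A fraction without integrals.
   - 4.3. Relation with Grothendieck's conjecture.

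A. Appendix

References

List of notations

## Introduction

Let $X$ be a smooth irreducible affine complex variety of dimension $n$. After reduction modulo a prime $p$, the ring $\mathcal D(X)$ of differential operators becomes an Azumaya algebra over the Frobenius twist of $T^*X$. So a $\mathcal D(X)$-module yields an algebraic cycle on this variety, which we call its $p$-cycle. Kontsevich made a series of conjectures on these cycles in [K].

Most of the later work deals with holonomic modules. Their $p$-cycles are Lagrangian for large $p$ by a theorem of Bitoun [B], and other proofs are given in [V], [E]. See [D] for the quantization of Lagrangian subvarieties, and [KO1], [KO2] for explicit formulas in one variable. In this paper we consider the following conjecture on non-holonomic modules. We know of no earlier work on it.

**Conjecture** [K, Conj. 7]. *Let $P\in\mathcal D(X)$. The $p$-cycle of $\mathcal D(X)/\mathcal D(X)(P+\lambda)$ is divisible by $p^{n-1}$ for a generic constant $\lambda$ if and only if $P$ belongs to a finitely generated commutative subalgebra of $\mathcal D(X)$ of Krull dimension $n$.*

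An operator with the second property is called *integrable*. An element which commutes with $P$ is called an *integral* of $P$. Let $A_n=\mathcal D(\mathbb A^n)$ be the complex Weyl algebra and set $\theta_i=x_i\partial_{x_i}$. Our main result is the following.

**Theorem.** *Let $n\geqslant 2$.*

*(a) Let $P=\theta_1^2+\dots+\theta_n^2+V$, where $V$ is a regular function on an affine open subset of $\mathbb A^n$. If $p$ is odd and $\lambda$ is generic, then the $p$-cycle is nonzero and all its multiplicities are equal to $1$.*

*(b) There is a vector field $P\in A_n$ with integer coefficients whose $p$-cycle is divisible by $p^{n-1}$ for all $p$ and $\lambda$, and whose centralizer in $A_n$ is $\mathbb C[P]$.*

*(c) If a non-constant operator $P$ has $2n-1$ integrals in $\operatorname{Frac}\mathcal D(X)$ with algebraically independent symbols, then its $p$-cycle is divisible by $p^{n-1}$ for large $p$.*

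*(d) There is an element $P\in\operatorname{Frac}A_n$ which is conjugate to a coordinate function modulo every odd prime, and whose centralizer in $\operatorname{Frac}A_n$ is $\mathbb C(P)$.*

The operator in (a) is integrable if $V=0$. It is also integrable if $V$ is the potential of the periodic Toda lattice, which is the example displayed in [K, sec. 5.1]. Thus (a) disproves one implication of the conjecture and (b) disproves the other.

The reason is that the multiplicity of the $p$-cycle is determined by the dimension of the centralizer of $P$ in a central division algebra. This has three consequences.

- The multiplicity counts all the integrals, whether or not they commute with each other. The value $p^{n-1}$ corresponds to $2n-1$ integrals rather than $n$. This gives (a) and (c).
- It takes into account the integrals with poles. This leaves room for (b), where we must show that every integral outside $\mathbb C[P]$ has a pole.
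- It takes into account the integrals whose degree grows with $p$, and these may have no counterpart over $\mathbb C$. This leaves room for (d).

By (d), the conjecture cannot be repaired by replacing $\mathcal D(X)$ everywhere by its skew field of fractions. In that setting, no property of the conjugacy classes of the reductions of $P$ characterizes integrability.

One variant is not settled here. In it, $P$ is a differential operator while its integrals are allowed to be fractions. We show in section 4.3 that the converse of (c) would imply Grothendieck's $p$-curvature conjecture on the affine line.

The paper is organized as follows. Section 1 fixes the notation. Section 2 contains the multiplicity formula and the proofs of (a) and (c). Part (b) is proved in section 3 and part (d) in section 4. The proofs of three technical lemmas are postponed to the appendix.

## 1. Differential operators in characteristic $p$

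### 1.1. Symbols

Let $k$ be an algebraically closed field and let $X$ be a smooth irreducible affine $k$-variety of dimension $n$. Let $\mathcal D=\mathcal D(X)$ be the ring of crystalline differential operators, i.e., the enveloping algebra of the tangent Lie algebroid. The graded ring associated with the order filtration is $\mathcal O(T^*X)$. So $\mathcal D$ is a Noetherian domain. We set
$$\mathbf D=\operatorname{Frac}\mathcal D,\qquad L=k(T^*X).$$

The order and the principal symbol extend to group homomorphisms $\mathbf D^\times\to\mathbb Z$ and $\sigma:\mathbf D^\times\to L^\times$. If a sum of nonzero elements of $\mathbf D$ vanishes, then so does the sum of the symbols of its terms of maximal order.

For $P\in\mathcal D$, let $\xi_P=\{\sigma(P),\cdot\,\}$ be the Hamiltonian derivation of $L$. Its kernel is a subfield $L^P\subset L$. If $Q\in\mathcal D$ commutes with $P$, then $\sigma(Q)\in L^P$.

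### 1.2. The $p$-cycle

Assume that $k$ has characteristic $p>0$, and let $X'$ be the Frobenius twist of $X$. We use the following facts, see [BMR, sec. 1.3 and thm. 2.2.3].

- The center $Z$ of $\mathcal D$ is isomorphic to $\mathcal O(T^*X')$. It is generated by the elements $f^p$ and $v^p-v^{[p]}$. Here $f$ is a function, $v$ is a vector field, and $v^{[p]}$ is the $p$-th power of $v$ as a derivation.
- The symbols of the elements of $Z$ are $p$-th powers in $L$.
- $\mathcal D$ is an Azumaya algebra of rank $p^{2n}$ over $Z$.

Set $K=\operatorname{Frac}Z$. Then $\mathbf D=\mathcal D\otimes_ZK$ is a central division $K$-algebra of degree $p^n$. Let $\operatorname{Nrd}$ be its reduced norm.

Fix $0\ne Q\in\mathcal D$. Following [K, sec. 2.3], the $p$-cycle of $M=\mathcal D/\mathcal DQ$ is
$$\operatorname{Cyc}(Q)=p^{-n}\sum_H \operatorname{length}_H(M)\,[H].$$
Here $H$ runs over the prime divisors of $T^*X'$, and the length is taken over the local ring of $H$. The module $M$ is the cokernel of right multiplication by $Q$, whose determinant over $Z$ is $\operatorname{Nrd}(Q)^{p^n}$. Thus
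$$\operatorname{Cyc}(Q)=\operatorname{div}\operatorname{Nrd}(Q).\tag{1.2.1}$$

If $X$ and $P$ are defined over $\mathbb C$, we choose models over a finitely generated subring $R\subset\mathbb C$. Then we apply the above after a base change $R\to k$. A statement holds *for large $p$* if it holds for all such base changes once $R$ has been suitably enlarged.

## 2. The multiplicity of the $p$-cycle

In sections 2.1 to 2.3 the field $k$ has characteristic $p>0$.

### 2.1. The degree over the center

Fix $P\in\mathcal D$ such that $\sigma(P)$ is not a $p$-th power in $L$. The degree of the subfield $K(P)\subset\mathbf D$ over $K$ divides $p^n$, and $P\notin K$. So we have
$$[K(P):K]=p^{r(P)},\qquad 1\leqslant r(P)\leqslant n.$$

**2.1.1. Proposition.** *The cycle $\operatorname{Cyc}(P+\lambda)$ is divisible by $p^{n-r(P)}$ for each $\lambda\in k$. For all but finitely many $\lambda$ it is $p^{n-r(P)}$ times a nonzero reduced divisor. The latter also holds if $\lambda$ is an indeterminate.*

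*Proof:* Write $r=r(P)$. Let $\mu(T)$ be the minimal polynomial of $P$ over $K$. It lies in $Z[T]$, because $P$ is integral over the normal ring $Z$. The reduced characteristic polynomial of $P$ is $\mu^{p^{n-r}}$. Thus (1.2.1) yields
$$\operatorname{Cyc}(P+\lambda)=p^{n-r}\operatorname{div}\mu(-\lambda).\tag{2.1.2}$$

The scheme $\Sigma=\operatorname{Spec}Z[T]/(\mu)$ is integral of dimension $2n$, with function field $K(P)$. The divisor of $\mu(-\lambda)$ is the fiber over $-\lambda$ of the map $T:\Sigma\to\mathbb A^1$.

The element $P$ is not a $p$-th power in $K(P)$, because $\sigma$ is multiplicative. Since $k$ is perfect, we get $dT\neq0$ at the generic point of $\Sigma$. Hence $T$ is dominant, and it is smooth outside a closed subset $\Sigma_0$ of dimension $\leqslant 2n-1$.

Therefore the generic fiber of $T$, and all but finitely many closed fibers, are nonempty of pure dimension $2n-1$ and meet $\Sigma_0$ in dimension $\leqslant 2n-2$. They are generically smooth, so they are reduced divisors. ∎

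### 2.2. Two bounds

Let $C\subset\mathbf D$ be the centralizer of $P$. The double centralizer theorem gives
$$[\mathbf D:C]=p^{r(P)},\qquad [C:K]=p^{2n-r(P)}.\tag{2.2.1}$$

**2.2.2. Proposition.**

*(a) We have $p^{r(P)}\geqslant[L:L^P]$.*

*(b) If $Q_1,\dots,Q_s\in C$ satisfy $d\sigma(Q_1)\wedge\dots\wedge d\sigma(Q_s)\ne0$, then $r(P)\leqslant 2n-s$.*

*Proof:* (a) A nonzero element of $C$ has the form $z^{-1}Q$, where $z\in Z$ and $Q\in\mathcal D$ commutes with $P$. Since $\sigma(z)$ is a $p$-th power, we get $\sigma(C^\times)\subset L^P$.

The homogeneous elements of $\mathcal O(T^*X)$ span $L$ over the subfield of $p$-th powers, hence over $L^P$. So there are elements $a_i\in\mathcal D$ whose symbols form a basis of $L$ over $L^P$. Suppose that $\sum_i c_ia_i=0$ is a nontrivial relation with $c_i\in C$. Its terms of maximal order give a nontrivial relation between the $\sigma(a_i)$ over $L^P$, which is absurd. Thus $[\mathbf D:C]\geqslant[L:L^P]$, and we apply (2.2.1).

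(b) The hypothesis means that the $\sigma(Q_i)$ are $p$-independent. In other words, the $p^s$ elements
$$Q_1^{\alpha_1}\cdots Q_s^{\alpha_s},\qquad 0\leqslant\alpha_i<p,$$
have symbols which are linearly independent over the field of $p$-th powers. This field contains $\sigma(K^\times)$. The argument of (a) shows that these elements are linearly independent over $K$. Thus $[C:K]\geqslant p^s$. ∎

### 2.3. Integrable operators

**2.3.1. Theorem.** *Let $p$ be odd and let $X\subset\mathbb A^n$ be an affine open subset. Assume that $P\in\mathcal D(X)$ differs from $\theta_1^2+\dots+\theta_n^2$ by an operator of order $\leqslant1$. Then $\operatorname{Cyc}(P+\lambda)$ is nonzero and reduced for generic $\lambda$.*

*Proof:* Set $\eta_i=\sigma(\theta_i)$. We have $L=k(x,\eta)$, and
$$\xi_P(\eta_i)=0,\qquad \xi_P(x_i)=2\eta_ix_i.$$
In particular $\xi_P\ne 0$, so $\sigma(P)$ is not a p-th power.

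The map $\xi_P$ is $L^P$-linear. The $p^n$ monomials $x^\alpha$ with $0\leqslant\alpha_i<p$ are eigenvectors of it. Their eigenvalues $2\sum_i\alpha_i\eta_i$ lie in $L^P$ and are pairwise distinct. So these monomials are linearly independent over $L^P$. Hence $r(P)=n$ by 2.2.2(a), and we apply 2.1.1. ∎

**2.3.2. Examples.**

(a) The operator $\theta_1^2+\dots+\theta_n^2\in A_n$ is integrable, since it lies in $\mathbb C[\theta_1,\dots,\theta_n]$.

(b) The periodic Toda Hamiltonian $\sum_{i\in\mathbb Z/n}(\theta_i^2+x_{i+1}/x_i)$ on $\mathbb G_m^n$ is integrable, see [GW].

By 2.3.1, for $n\geqslant2$ and generic $\lambda$, there is no odd prime at which the $p$-cycle of either operator is divisible by $p^{n-1}$.

### 2.4. Superintegrable operators

Now let $X$ be a complex variety and let $P\in\mathcal D(X)$ be non-constant.

**2.4.1. Theorem.** *Assume that $Q_1,\dots,Q_s\in\operatorname{Frac}\mathcal D(X)$ commute with $P$ and have algebraically independent symbols, with $s\geqslant n$. Then $\operatorname{Cyc}(P+\lambda)$ is divisible by $p^{s-n}$ for large $p$ and all $\lambda$.*

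*Proof:* Write each $Q_i$ as a fraction. By the Ore condition, the equalities $PQ_i=Q_iP$ follow from finitely many identities in $\mathcal D(X)$ and the non-vanishing of finitely many denominators. Further, the forms $d\sigma(P)$ and $d\sigma(Q_1)\wedge\dots\wedge d\sigma(Q_s)$ are nonzero, because the characteristic is zero.

After enlarging $R$, all these properties are preserved by every base change $R\to k$. Then $r(P)\leqslant 2n-s$ by 2.2.2(b), and we apply 2.1.1. ∎

Part (c) of the main theorem is the case $s=2n-1$.

## 3. A vector field without integrals

From now on we assume that $n\geqslant2$, and we set $m=n-1$.

### 3.1. Definition and $p$-cycle

Let $x_1,\dots,x_m,y$ be the coordinates on $\mathbb A^n$. Put
$$f=\prod_{j=1}^m(x_j^5-1),\qquad z=fy,$$
and consider the vector field
$$P=z\sum_{j}x_j\partial_{x_j}+y\Bigl(z-1-y\sum_jx_j\frac{\partial f}{\partial x_j}\Bigr)\partial_y.\tag{3.1.1}$$
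For $n=2$ it reads
$$P=xy(x^5-1)\,\partial_x-y\bigl(1+y+4x^5y\bigr)\,\partial_y.$$

We have $P(x_j)=zx_j$ and $P(z)=z(z-1)$. Therefore the rational functions
$$t=\frac{1-z}{z},\qquad u_j=\frac{x_j}{1-z}$$
satisfy $P(t)=t$ and $P(u_j)=0$. They are birational coordinates over any field, because
$$z=\frac1{1+t},\qquad x_j=\frac{t\,u_j}{1+t},\qquad y=\frac z{f(x)}.\tag{3.1.2}$$
In these coordinates $P=t\partial_t$.

**3.1.3. Proposition.** *For each prime $p$ and each $\lambda$ we have $P^p-P\in Z$ and*
$$\operatorname{Cyc}(P+\lambda)=p^{n-1}\operatorname{div}(P^p-P+\lambda^p-\lambda).$$

*Proof:* Since $P=t\partial_t$, we have $P^{[p]}=P$. Thus $c=P^p-P$ is central. The symbol of $P$ has degree one in the fibers, so it is not a $p$-th power. Hence $r(P)=1$, and the minimal polynomial of $P$ is $T^p-T-c$. Now use (2.1.2). ∎

### 3.2. The centralizer

In this section the ground field is $\mathbb C$.

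**3.2.1. Theorem.** *The centralizer of $P$ in $A_n$ is $\mathbb C[P]$. In particular $P$ is not integrable.*

The idea is that the map $u:\mathbb A^n\dashrightarrow\mathbb P^m$ has reducible fibers over the $5m$ hyperplanes $u_j^5=1$. Each of them forces the symbol of an integral to vanish to some order, and in total these conditions are too strong. The phenomenon is similar to the absence of symmetric tangent tensors on a cubic surface, which is a conic bundle with five singular fibers, see [HLS].

We'll need the following lemma, which is proved in section A.1.

**3.2.2. Lemma.** *Let $\mathcal O$ be a discrete valuation ring with uniformizer $\pi$. Let $\psi(T)$ be a polynomial of degree $d$ with leading coefficient $a$. If $\psi(T)$ and $\psi(T+1/\pi)$ both lie in $\mathcal O[T]$, then $\operatorname{ord}(a)\geqslant d/2$.*

*Proof of 3.2.1:* Let $0\ne Q\in A_n$ commute with $P$, and let $e$ be its order. We evaluate its symbol on the covector $d\log t+\eta$, where $\eta=\sum_j\eta_j\,du_j$. Since $Q$ commutes with $t\partial_t$, the result is independent of $t$. Write it as
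$$F(\eta)=\sum_\alpha a_\alpha(u)\,\eta^\alpha,\qquad a_\alpha\in\mathbb C(u).$$
We view $F$ as a nonzero rational function on $T^*\mathbb P^m$.

It is enough to prove that $F$ is a constant. Indeed, by homogeneity we then have $\sigma(Q)=F\,\sigma(P)^e$. So $Q-FP^e$ is an integral of smaller order, and we conclude by induction on $e$.

*Step 1: a regularity criterion.* Fix $\varphi\in\mathbb C(u)^\times$ and a prime divisor $H\subset\mathbb P^m$. We say that $(\varphi,H)$ is *admissible* if the birational map
$$(\varphi t,u):\mathbb A^n\dashrightarrow\mathbb G_m\times\mathbb P^m$$
takes some prime divisor of $\mathbb A^n$ onto a dense subset of $\mathbb G_m\times H$.

In this case the map is an isomorphism at the generic points of the two divisors, because both varieties are smooth. Now $\sigma(Q)$ is regular on $T^*\mathbb A^n$, and
$$d\log(\varphi t)+\eta=d\log t+(\eta+d\log\varphi).$$
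Hence, if $(\varphi,H)$ is admissible, then $F(\eta+d\log\varphi)$ has no pole over $H$.

*Step 2: three kinds of admissible pairs.*

(i) *The pair $(1,H)$, for any $H$ meeting $\mathbb A^m$.* By (3.1.2), the map $(t,u)$ is an isomorphism from the open set $\{z\neq0,1\}$ onto
$$\bigl\{(t,u)\in\mathbb G_m\times\mathbb A^m;\ t\ne-1,\ f\bigl(tu/(1+t)\bigr)\ne0\bigr\}.$$
Since $f(0)\ne0$, this set meets $\mathbb G_m\times\{u\}$ for each $u\in\mathbb A^m$.

(ii) *The pair $(u_1,H_\infty)$, where $H_\infty$ is the hyperplane at infinity.* We have $u_1t=x_1/z$ and $u=[1-z:x_1:\dots:x_m]$. The divisor $\{z=1\}$ is isomorphic to $\{f\neq0\}\subset\mathbb A^m$. On it our map is $x\mapsto(x_1,[0:x])$, which has a dense image in $\mathbb G_m\times H_\infty$.

(iii) *The pair $(u_j-c,\{u_j=c\})$, where $c^5=1$.* We have
$$(u_j-c)\,t=c+\frac{x_j-c}{fy}.$$
On the divisor $\{x_j=c\}$ we have $z=0$ and $u=x$, and this function restricts to $c+(y\,\partial f/\partial x_j)^{-1}$. It depends non-trivially on $y$. So the image of this divisor is dense in $\mathbb G_m\times\{u_j=c\}$.

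*Step 3: comparison of degrees.* By (i), each $a_\alpha$ is a polynomial in $u$. Fix $\alpha$ with $a_\alpha\ne0$ such that $d=|\alpha|$ is maximal.

A translation of $\eta$ does not change the part of $F$ of degree $d$. So, by (i) and (ii), this part is a regular section of $\operatorname{Sym}^dT_{\mathbb P^m}$. Up to a nonzero scalar, $a_\alpha$ is the contraction of this section with $\prod_j (du_j)^{\alpha_j}$. Each form $du_j$ has a pole of order $2$ along $H_\infty$. Therefore
$$\deg a_\alpha\leqslant 2d.\tag{3.2.3}$$

Next, fix $j$ and a fifth root of unity $c$. Let $\psi(\eta_j)$ be the coefficient of $\prod_{i\ne j}\eta_i^{\alpha_i}$ in $F$. By the maximality of $d$, it has degree $\alpha_j$ and leading coefficient $a_\alpha$. By (i) and (iii), the polynomials
$$\psi(\eta_j),\qquad\psi\bigl(\eta_j+1/(u_j-c)\bigr)$$
have no pole along $\{u_j=c\}$. By 3.2.2, the polynomial $a_\alpha$ vanishes to order $\geqslant\alpha_j/2$ on this hyperplane. Summing over $j$ and $c$ we get
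$$\deg a_\alpha\geqslant 5d/2.$$

Comparing with (3.2.3) we obtain $d=0$ and $\deg a_0=0$. Thus $F$ is a constant. ∎

**3.2.4. Remarks.**

(a) One may compute $\operatorname{Nrd}$ as a determinant after adjoining $p$-th roots of the central variables, as in [K, sec. 5.1]. Counting multiplicities in the new variables multiplies all of them by $p$. The conjecture is false with this normalization as well. Indeed, 3.1.3 and 3.2.1 still disprove one implication for $n\geqslant2$, and 2.3.1 disproves the other for $n\geqslant3$.

(b) The operator (3.1.1) has the $2n-1$ integrals $P$, $u_j$, $\partial_{u_j}$ in $\operatorname{Frac}A_n$. This is the reason for considering fractions in the next section.

## 4. Fractions

In this section the coordinates on $\mathbb A^n$ are $x,y_1,\dots,y_m$, and $\mathbf D=\operatorname{Frac}A_n$. Fix algebraic integers $\gamma_1,\dots,\gamma_m$ which are linearly independent over $\mathbb Q$. Set
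$$W=\partial_x+\sum_{j=1}^m\Bigl(\gamma_jy_j+\frac1x\Bigr)\partial_{y_j},\qquad P=x+\frac12\,W^{-1}.$$
We have $[W,x]=[W,P]=1$.

### 4.1. Two lemmas on centralizers

The following lemmas are proved in section A.2. The first one uses the classical expansion in pseudo-differential operators, see [G]. The second one uses the argument of the Kolchin–Ostrowski theorem, see [Ko].

**4.1.1. Lemma.** *Let $\delta$ be a derivation of a division ring $E$, with kernel $E^\delta$. Let $E[T;\delta]$ be the Ore extension in which $[T,a]=\delta(a)$. The centralizer of $T$ in $\operatorname{Frac}E[T;\delta]$ is $E^\delta(T)$.*

**4.1.2. Lemma.** *The centralizer of $W$ in $\mathbf D$ is $\mathbb C(W)$.*

### 4.2. A fraction without integrals

**4.2.1. Theorem.**

*(a) After any base change $\mathbb Z[\frac12,\gamma_1,\dots,\gamma_m]\to k$ to a field of characteristic $p>0$, the element $P$ is conjugate to $x$. In particular*
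$$\operatorname{Nrd}(P+\lambda)=(x^p+\lambda^p)^{p^{n-1}}.$$

*(b) Over $\mathbb C$, the centralizer of $P$ in $\mathbf D$ is $\mathbb C(P)$.*

The example rests on the fact that $1/2$ is congruent to an integer modulo each odd prime. Van der Put and Singer use the same fact to show that the naive analogue of Grothendieck's conjecture fails for difference equations, see [PS, ch. 5].

*Proof:* (a) For each integer $l$ we have $W^lxW^{-l}=x+lW^{-1}$. Take $l=(p+1)/2$.

(b) Let $C$ be the centralizer of $P$. It is a division ring. It is preserved by $\delta=\operatorname{ad}W$, because $\delta(P)=1$.

*Step 1: leading terms.* Set $\theta_j=y_j\partial_{y_j}$. Let $\mathbf D_0$ be the division subring generated by $x$, $\partial_x$ and the $\theta_j$. We have $\theta_jy^\mu=y^\mu(\theta_j+\mu_j)$ and $\partial_{y_j}=y_j^{-1}\theta_j$. So $\mathbf D$ embeds into the skew field of iterated Laurent series
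$$\mathbf D_0((y_m^{-1}))\cdots((y_1^{-1})).$$
Thus each nonzero $c\in\mathbf D$ has a leading term $y^\mu c_0$, with $\mu\in\mathbb Z^m$ and $c_0\in\mathbf D_0^\times$. Leading terms are multiplicative. Those of $W$ and $P$ are
$$W_0=\partial_x+\sum_j\gamma_j\theta_j,\qquad P_0=x+\frac12W_0^{-1}.$$
Since $[x,W_0]=-1$, we have
$$\mathbf D_0=\operatorname{Frac}\,\mathbb C(\theta,W_0)\bigl[x;-\partial/\partial W_0\bigr].\tag{4.2.2}$$
The same formula holds with $P_0$ in place of $x$.

*Step 2: the leading terms of the elements of $C$ have degree zero.* Let $y^\mu c_0$ be the leading term of a nonzero element of $C$. Set $a=\sum_j\gamma_j\mu_j$. We have $W_0y^\mu=y^\mu(W_0+a)$. So the equality $P_0y^\mu c_0=y^\mu c_0P_0$ becomes
$$\Bigl(x+\frac1{2(W_0+a)}\Bigr)c_0=c_0\Bigl(x+\frac1{2W_0}\Bigr).\tag{4.2.3}$$

Using (4.2.2), expand $c_0$ in decreasing powers of $x$. Let $gx^d$ be its first term, with $0\neq g\in\mathbb C(\theta,W_0)$. The coefficient of $x^d$ in (4.2.3) gives
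$$\frac1g\,\frac{\partial g}{\partial W_0}=\frac1{2(W_0+a)}-\frac1{2W_0}.$$
The logarithmic derivative of a rational function has integer residues. Hence $a=0$, and therefore $\mu=0$.

*Step 3: the ring $C$ is commutative.* By Step 2, the coefficient of $y^0$ defines an injective ring homomorphism $C\to\mathbf D_0$. Its image centralizes $P_0$. By 4.1.1 and (4.2.2), the centralizer of $P_0$ in $\mathbf D_0$ is $\mathbb C(\theta,P_0)$. So we get an embedding of fields
$$C\hookrightarrow\mathbb C(\theta,P_0).$$
It takes $P$ to $P_0$, and it intertwines $\delta$ with $\operatorname{ad}W_0=\partial/\partial P_0$.

*Step 4: conclusion.* Fix $c\in C$. Its image is a rational function of $P_0$ with coefficients in $\mathbb C(\theta)$. So, for $N$ large, the images of
$$1,\ P,\ \dots,\ P^N,\ c,\ cP,\ \dots,\ cP^N$$
are linearly dependent over $\mathbb C(\theta)$. Hence the Wronskian of these elements with respect to $\delta$ vanishes. Thus they are linearly dependent over the field of constants $C^\delta$.

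An element of $C^\delta$ lies in $\mathbb C(W)$ by 4.1.2, and it commutes with $P$. Since $[P,h(W)]=-h'(W)$ for each rational function $h$, we get $C^\delta=\mathbb C$. As $P$ is transcendental over $\mathbb C$, the linear relation above yields $c\in\mathbb C(P)$. ∎

**4.2.4. Remark.** Theorem 4.2.1 can be read in terms of cyclic modules. The product
$$2W(P+\lambda)=2W(x+\lambda)+1$$
is a pencil of differential operators on $\mathbb G_m\times\mathbb A^m$. By (1.2.1), its $p$-cycle is the sum of the fixed part $\operatorname{Cyc}(W)$ and of $p^{n-1}$ times a moving hyperplane.

### 4.3. Relation with Grothendieck's conjecture

The element $P$ in 4.2.1 is not a differential operator. So the following question remains open.

**4.3.1. Question.** Let $P\in\mathcal D(X)$ be non-constant. Assume that $\operatorname{Cyc}(P+\lambda)$ is divisible by $p^{n-1}$ for large $p$ and generic $\lambda$. Does $P$ have $2n-1$ integrals in $\operatorname{Frac}\mathcal D(X)$ with algebraically independent symbols?

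Let $A(x)$ be an $m\times m$ matrix over $\overline{\mathbb Q}(x)$. Grothendieck's conjecture predicts that all solutions of $y'=Ay$ are algebraic if the $p$-curvature vanishes for almost all primes, see [Ka].

**4.3.2. Proposition.** *A positive answer to 4.3.1 for vector fields implies this conjecture.*

*Proof:* Let $U\subset\mathbb A^1$ be the complement of the poles of $A$. Consider the vector field
$$P=\partial_x+\sum_j(Ay)_j\,\partial_{y_j}$$
on $X=U\times\mathbb A^m$. The vanishing of the $p$-curvature means that $P^{[p]}=0$. Then $P^p$ is central, so $r(P)=1$. By 2.1.1, the hypothesis of 4.3.1 holds.

If the answer is positive, then $\xi_P$ has $2n-1$ algebraically independent rational first integrals on $T^*X$. So its integral curve through a general point lies in an algebraic curve. The projection of this integral curve to $X$ is the graph of a general solution of $y'=Ay$. Hence a general solution is algebraic, and by linearity all solutions are. ∎

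## A. Appendix

### A.1. Proof of 3.2

*Proof of 3.2.2:* Extend the valuation to an algebraic closure of the fraction field of $\mathcal O$, and write $\psi=a\prod_{i=1}^d(T-\rho_i)$. By Gauss's lemma, the two hypotheses read
$$\operatorname{ord}(a)+\sum_i\min\bigl(0,\operatorname{ord}\rho_i\bigr)\geqslant0,\qquad \operatorname{ord}(a)+\sum_i\min\bigl(0,\operatorname{ord}(\rho_i-1/\pi)\bigr)\geqslant0.$$
For each $i$, at least one of $\rho_i$ and $\rho_i-1/\pi$ has valuation $\leqslant-1$. Adding the two inequalities we get $2\operatorname{ord}(a)\geqslant d$. ∎

### A.2. Proof of 4.1

*Proof of 4.1.1:* It is clear that $E^\delta(T)$ centralizes $T$. For the converse, embed $\operatorname{Frac}E[T;\delta]$ into the skew field $E((T^{-1}))$ of formal pseudo-differential operators. There we have
$$\Bigl[T,\sum_i a_iT^i\Bigr]=\sum_i\delta(a_i)T^i.$$
So a fraction $c$ which commutes with $T$ lies in $E^\delta((T^{-1}))$.

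Write $bc=a$ with $a,b\in E[T;\delta]$ and $b\neq0$. Fix a basis $(e_i)$ of $E$ as a right $E^\delta$-vector space. We have $a=\sum_i e_ia_i$ and $b=\sum_i e_ib_i$ with $a_i,b_i\in E^\delta[T]$. Then $\sum_i e_i(b_ic-a_i)=0$. Comparing the coefficients of each power of $T$, we get $b_ic=a_i$ for all $i$. Some $b_i$ is nonzero, so $c\in E^\delta(T)$. ∎

*Proof of 4.1.2:* Let $E\subset\mathbf D$ be the division subring generated by $x$, the $y_j$ and the $\partial_{y_j}$. The derivation $\delta=\operatorname{ad}W$ preserves $E$, since
$$\delta(x)=1,\qquad\delta(y_j)=\gamma_jy_j+1/x,\qquad\delta(\partial_{y_j})=-\gamma_j\partial_{y_j}.$$
We have $\mathbf D=\operatorname{Frac}E[W;\delta]$. By 4.1.1, we must prove that $E^\delta=\mathbb C$.

The derivation $\delta$ preserves the order filtration. So it induces a derivation, again denoted by $\delta$, of the field of symbols. Set $\eta_j=\sigma(\partial_{y_j})$ and $w_j=y_j\eta_j$. This field is $\mathbb C(x,\eta,w)$, and we have
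$$\delta(x)=1,\qquad\delta(\eta_j)=-\gamma_j\eta_j,\qquad\delta(w_j)=\eta_j/x.$$

It is enough to prove that its field of constants is $\mathbb C$. Indeed, each nonzero $c\in E^\delta$ then has order $0$ and a symbol in $\mathbb C$. If $c-\sigma(c)$ were nonzero, it would be an element of $E^\delta$ of negative order, which is impossible.

*Step 1: the constants of $M=\mathbb C(x,\eta)$.* Let $g/h$ be a nonzero constant, with $g,h\in\mathbb C(x)[\eta]$ coprime. Then $g$ divides $\delta(g)$. Since $\delta$ does not raise the degree, there is $b\in\mathbb C(x)$ such that $\delta(g)=bg$ and $\delta(h)=bh$.

Let $g_\alpha\eta^\alpha$ and $h_\beta\eta^\beta$ be nonzero terms of $g$ and $h$. We have
$$\sum_j\gamma_j(\alpha_j-\beta_j)=g_\alpha'/g_\alpha-h_\beta'/h_\beta.$$
The right hand side vanishes at $x=\infty$. So $\alpha=\beta$, because the $\gamma_j$ are linearly independent over $\mathbb Q$. This holds for all pairs of terms. Thus $g/h\in\mathbb C(x)$, and so $g/h\in\mathbb C$.

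*Step 2: the constants of $M(w)$.* Assume that there is a constant outside $M$. Its numerator or its denominator is a polynomial $g\in M[w]$ of positive degree. As above, we have $\delta(g)\in Mg$. We normalize $g$ so that one of its monomials of top degree has coefficient $1$. This monomial does not occur in $\delta(g)$, so $\delta(g)=0$.

The $M$-linear derivations $\partial/\partial w_j$ commute with $\delta$. Applying them to $g$, we obtain a constant of degree one
$$\sum_jc_jw_j+\rho,\qquad c_j,\rho\in M.$$
The $c_j$ are its partial derivatives, so they are constants too. By Step 1 they are complex numbers, and they are not all zero. We have
$$\delta(\rho)=-\sum_jc_j\eta_j/x.$$

Expand $\rho$ as an iterated Laurent series in the $\eta_j$ with coefficients in $\mathbb C(x)$. The derivation $\delta$ acts termwise. So the coefficient $\rho_j$ of the monomial $\eta_j$ satisfies
$$\rho_j'-\gamma_j\rho_j=-c_j/x.$$
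The left hand side is either regular at $x=0$ or has a pole of order $\geqslant2$ there. Hence $c_j=0$ for all $j$, a contradiction. ∎

## List of notations

- 1.1: $\mathcal D$, $\mathbf D$, $L$, $\sigma$, $\xi_P$, $L^P$.
- 1.2: $X'$, $Z$, $K$, $v^{[p]}$, $\operatorname{Nrd}$, $\operatorname{Cyc}$, $R$.
- 2.1: $r(P)$.
- 3.1: $m$, $f$, $z$, $t$, $u_j$.
- 4: $\gamma_j$, $W$, $\mathbf D_0$, $W_0$, $P_0$.
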